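\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\orh}{\overleftarrow{\rho}}
\newcommand{\vn}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Threshold-dependent extremes via exponential moments]{Extremes of Threshold-Dependent Gaussian Processes via Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
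\maketitle

{\bf Abstract}: We give a short proof of the theorem of Bai, D\c{e}bicki, Hashorva and Ji on the exact asymptotics of $\pk{\sup_{t\in[0,T]}X_u(t)>u}$, $u\to\infty$, for a family of centered Gaussian processes $X_u$. An elementary non-asymptotic inequality replaces this probability by an exponential moment of a supremum. The moment is monotone in the variogram, so it can be evaluated by comparison with fractional Brownian motion. The proof needs no Pickands lemma, no weak convergence, no auxiliary stationary processes, and neither the Borell--TIS nor the Piterbarg inequality.

{\bf Key Words:} Extremes; Gaussian processes; Laplace transform; Wills functional; Pickands constant; Piterbarg constant.

{\bf AMS Classification:} Primary 60G15; secondary 60G70

\section{Introduction}

Let $X_u(t)$, $t\in[0,T]$, $u>0$, be centered Gaussian processes with continuous trajectories, and consider
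$$
p_T(u)=\pk{\sup_{t\in[0,T]}X_u(t)>u},\qquad u\to\infty .
$$
The dependence of the process on $u$ comes typically from a trend. If $g$ is bounded and $u$ is large, then $X+g$ exceeds $u$ exactly when $X/(1-g/u)$ does. Many ruin and overflow probabilities therefore have this form.

For a single process, the asymptotics of $p_T(u)$ were found by Pickands \cite{Pic69} in the stationary case, and by Piterbarg and Prisyazhnyuk \cite{PP78} when the variance has a unique maximum; see \cite{Pit96}. Bai, D\c{e}bicki, Hashorva and Ji \cite[Theorem 2.4]{BDHJ} extended the latter result to threshold-dependent families with regularly varying correlation. They deduce it from a companion result for short intervals, \cite[Theorem 2.2]{BDHJ}.

Their proof follows the double-sum method. On each small block, Slepian's inequality reduces the problem to auxiliary stationary processes. These are handled by a uniform Pickands lemma taken from \cite{DHL17}, which rests on weak convergence of conditioned processes. Pairs of blocks require an auxiliary homogeneous field and a second lemma of this kind, and the rest of $[0,T]$ requires Piterbarg's inequality. Local Pickands lemmas and double sums of probabilities remain the standard tools in recent work, see e.g., \cite{ISN26,Nov26}. Other routes, developed mainly for stationary processes, use sojourn times \cite{Ber92}, discretisation \cite{AC10} or a change of measure \cite{DY14}.

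In this contribution we prove both theorems of \cite{BDHJ} in full from two finite-dimensional lemmas. Let $\Psi$ be the standard normal survival function, and let $S=\sup(Y-g)$, where $Y$ is a centered Gaussian process with unit variance and $g$ is uniformly small. Lemma \ref{lem:tail} shows that
\begin{equation}\label{idea}
\frac{\pk{S>x}}{\Psi(x)}\sim L(x):=\E{e^{xS-x^2/2}}\qquad\text{whenever}\qquad L(x+1)\sim L(x).
\end{equation}
Its error bound involves neither the correlation function nor the index set, so we apply it once, to the whole short interval. The quantity $L(x)$ has the same form as the Pickands and Piterbarg constants, and by Lemma \ref{lem:comp} it is monotone in the variogram. This one comparison gives the local limit, the bound for pairs of blocks, and the bound away from the point of maximal variance. A Bonferroni-type sum over pairs is still present in one case, but it is now a sum of expectations with an explicit bound.

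Several of the ideas are known. Reading the tail of a Gaussian supremum from its Laplace transform is due to Lifshits \cite{Lif94}, who studied a fixed process. The splitting according to the location of the maximum, with which our proof of \eqref{idea} starts, is used in \cite{CCK15} to bound the density of a Gaussian maximum. For $g=0$, $L(x)$ is a Wills functional, and Vitale \cite{Vit96} used such functionals to bound tails from above. Versions of the comparison in Lemma \ref{lem:comp} i) appear in \cite{Deb02,DH20,Mou23}, and we prove it by the usual interpolation with a smoothed maximum, as in \cite{Cha05}. Averaging the process over two blocks is a device of the double-sum method \cite{Pit96}, and the covering argument for the finiteness of Piterbarg constants is in \cite{DH20}. What we add is the uniform two-sided inequality of Lemma \ref{lem:tail} and the resulting proof.

The paper is organised as follows. Section 2 states the two theorems, and Section 3 records two by-products concerning the constants. The theorems are proved in Section 4 and the by-products in the Appendix.

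\section{Main Results}

Let $X_u(t)$, $t\in\R$, $u>0$, be centered Gaussian processes with continuous trajectories, variance functions $\sigma_u^2$ and correlation functions $r_u$. Fix $\lambda>0$ and compact intervals $\Delta(u)=[x_1(u),x_2(u)]$ such that, for $i=1,2$,
\begin{equation}\label{interval}
\lim_{u\to\infty}u^\lambda x_i(u)=x_i\in[-\infty,\infty],\quad x_1<x_2,\qquad u^\lambda x_i(u)=O(u^\vn)\ \text{ for every }\vn>0 .
\end{equation}
Infinite endpoints are understood to be omitted from $[x_1,x_2]$. For an interval $E$ and a continuous function $f$ with $f(0)=0$, we write $f\in C_0^*(E)$ if either $E$ is bounded or, for some $\epsilon_2>\epsilon_1>0$,
\begin{equation}\label{growth}
f(t)/|t|^{\epsilon_1}\to\infty,\qquad f(t)/|t|^{\epsilon_2}\to0\qquad\text{as }|t|\to\infty,\ t\in E .
\end{equation}
The assumptions are those of \cite{BDHJ}.

\noindent{\bf A1}: For all large $u$ there is a point $t_u$ with $\sigma_u(t_u)=1$.

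\noindent{\bf A2}: For a continuous function $f:\R\to[0,\infty)$ with $f(0)=0$,
$$
\lim_{u\to\infty}\sup_{t\in\Delta(u)}\frac{\bigl|u^2\bigl(1/\sigma_u(t_u+t)-1\bigr)-f(u^\lambda t)\bigr|}{1+f(u^\lambda t)}=0 .
$$

\noindent{\bf A3}: For a function $\rho$ that is regularly varying at $0$ with index $\alpha/2\in(0,1]$,
$$
\lim_{u\to\infty}\sup_{s,t\in\Delta(u),\,s\ne t}\left|\frac{1-r_u(t_u+s,t_u+t)}{\rho^2(|t-s|)}-1\right|=0,
$$
and the limit $\eta=\lim_{s\downarrow0}\rho^2(s)/s^{2/\lambda}\in[0,\infty]$ exists.

Let $B_\alpha$ be a fractional Brownian motion with $\Var B_\alpha(t)=|t|^\alpha$. The Pickands and Piterbarg constants are
$$
\HH_\alpha[0,m]=\E{\sup_{t\in[0,m]}e^{\sqrt2B_\alpha(t)-|t|^\alpha}},\qquad
\HH_\alpha=\lim_{m\to\infty}\frac{\HH_\alpha[0,m]}{m}\in(0,\infty),
$$
$$
\PP^f_{\alpha,a}[x_1,x_2]=\E{\sup_{t\in[x_1,x_2]}e^{\sqrt{2a}B_\alpha(t)-a|t|^\alpha-f(t)}},\qquad a\ge0 .
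$$
For an unbounded interval, the last constant is the limit of those for bounded subintervals, by monotone convergence. With $\orh$ an asymptotic inverse of $\rho$, put
$$
\kappa_u=u^\lambda\orh(u^{-1})\ \text{ if }\eta=\infty,\qquad \kappa_u=1\ \text{ if }\eta<\infty .
$$

\begin{theo}\label{thm:short}
Suppose that \eqref{interval} and {\bf A1}--{\bf A3} hold with $f\in C_0^*([x_1,x_2])$. If $M_u\sim u$, then
\begin{equation}\label{short}
\pk{\sup_{t\in\Delta(u)}X_u(t_u+t)>M_u}\sim C\kappa_u^{-1}\Psi(M_u),\qquad u\to\infty,
\end{equation}
where
\begin{equation}\label{C}
C=\begin{cases}
\HH_\alpha\int_{x_1}^{x_2}e^{-f(t)}dt,&\text{if }\eta=\infty,\\
\PP^f_{\alpha,\eta}[x_1,x_2],&\text{if }\eta\in(0,\infty),\\
\sup_{t\in[x_1,x_2]}e^{-f(t)},&\text{if }\eta=0 .
\end{cases}
\end{equation}
Moreover, $\PP^f_{\alpha,a}[x_1,x_2]\in(0,\infty)$ for every $a>0$, including the case $[x_1,x_2]=\R$.
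\end{theo}

For a fixed horizon $T\in(0,\infty)$ we need three further assumptions, each for all large $u$.

\noindent{\bf A1'}: The maximum of $\sigma_u$ over $[0,T]$ equals $1$ and is attained only at $t_u$, and $t_u\to t_0\in[0,T]$.

\noindent{\bf A4}: For some $p>0$ and $q>1$, we have $1/\sigma_u(t)\ge1+p(\ln u)^q/u^2$ on $[0,T]\setminus(t_u+\Delta(u))$.

\noindent{\bf A5}: For some $G,\varsigma>0$, the process $\overline X_u=X_u/\sigma_u$ satisfies $\E{(\overline X_u(t)-\overline X_u(s))^2}\le G|t-s|^\varsigma$ for all $s,t\in[0,T]$ at which $\sigma_u$ does not vanish.

\begin{theo}\label{thm:long}
Suppose that \eqref{interval}, {\bf A1'} and {\bf A2}--{\bf A5} hold with $f\in C_0^*([x_1,x_2])$, and that $t_u\in t_u+\Delta(u)\subset[0,T]$ for all large $u$. If $M_u\sim u$, then
$$
\pk{\sup_{t\in[0,T]}X_u(t)>M_u}\sim C\kappa_u^{-1}\Psi(M_u),\qquad u\to\infty,
$$
with $C$ given by \eqref{C}. In particular, $C=1$ if $\eta=0$.
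\end{theo}

\begin{remark}
i) In \cite[Theorem 2.2]{BDHJ} the functions $x_i(1/t)$ are regularly varying at $0$ with indices $\mu_i\ge\lambda$. This implies the last condition in \eqref{interval}, so Theorem \ref{thm:short} contains that result.

ii) In \cite[Theorem 2.4]{BDHJ}, with $\delta_u=((\ln u)^q/u)^\lambda$, the interval $\Delta(u)$ is one of
$$
[0,\delta_u],\quad[-t_u,\delta_u],\quad[-\delta_u,\delta_u],\quad[-\delta_u,T-t_u],\quad[-\delta_u,0].
$$
The choice depends on the position of $t_u$ and ensures that $t_u+\Delta(u)\subset[0,T]$ for large $u$. The second interval is used only when $t_u=O(u^{-\lambda})$, and the fourth only when $T-t_u=O(u^{-\lambda})$. Hence Theorem \ref{thm:long} covers all five cases.
\end{remark}

\section{Applications}

For the consequences of the two theorems for processes with trend we refer to \cite[Section 3]{BDHJ}. Our estimates also give the basic properties of the constants, so that even the classical fact $\HH_\alpha\in(0,\infty)$ need not be quoted. Statement ii) below is \cite[Remark 2.3]{BDHJ}, where it is derived from the short-interval theorem.

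\begin{prop}\label{prop:const}
i) The limit $\HH_\alpha$ exists and is positive, and there is $c_\alpha<\infty$ such that $0\le\HH_\alpha[0,m]-m\HH_\alpha\le c_\alpha$ for all $m\in\N$.

ii) For continuous $f$ and $y\in\R$ we have $\PP^f_{\alpha,a}[x_1,x_2]=\PP^{f(y+\cdot)}_{\alpha,a}[x_1-y,x_2-y]$.
\end{prop}

\section{Proofs}

Besides Gaussian integration by parts, we use the following standard facts.
\begin{itemize}
\item The function $\Psi$ is log-concave, so $\Psi(y+c)/\Psi(y)$ is non-increasing in $y$ for $c\ge0$. Also, $y\le-\Psi'(y)/\Psi(y)\le y+1$ for $y\ge0$.
\item The supremum of a continuous Gaussian process over a compact set has finite exponential moments \cite{Fer70}.
\item Potter's bound \cite[Theorem 1.5.6]{BGT}: for every $\vn>0$ and all sufficiently small $y,z>0$,
\begin{equation}\label{potter}
\rho^2(y)/\rho^2(z)\le(1+\vn)\max\bigl((y/z)^{\alpha+\vn},(y/z)^{\alpha-\vn}\bigr).
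\end{equation}
Exchanging $y$ and $z$ gives the corresponding lower bound.
\end{itemize}
We begin with the two lemmas.

\begin{lem}\label{lem:tail}
Let $Y$ be a continuous centered Gaussian process on a compact interval $E$, with unit variance and correlation $r(s,t)<1$ for $s\neq t$. Let $g$ be continuous on $E$ with $|g|\le\delta\le1$, and put
$$
S=\sup_{t\in E}\,(Y(t)-g(t)),\qquad L(\theta)=\E{e^{\theta S-\theta^2/2}} .
$$
Then for $x\ge1$, with $D=13\bigl(e^\delta L(x+1)-L(x)\bigr)$,
$$
e^{-2\delta}\bigl(L(x)-D\bigr)\le\frac{\pk{S>x}}{\Psi(x)}\le e^{2\delta}\bigl(L(x)+D\bigr).
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:tail}}: By monotone convergence we may replace $E$ by a finite set with at least two points. The maximum of $Y-g$ is then a.s.\ attained at a single point. This point is $t$ exactly when
$$
Y(t)>\zeta_t:=\max_{s\ne t}\frac{Y(s)-r(s,t)Y(t)-g(s)+g(t)}{1-r(s,t)} ,
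$$
and $\zeta_t$ is independent of $Y(t)$. Integrating out $Y(t)$, we obtain
\begin{equation}\label{sums}
\pk{S>x}=\sum_t\E{\Psi\bigl(\zeta_t\vee(x+g(t))\bigr)},\qquad
L(\theta)=\sum_te^{-\theta g(t)}\E{\Psi(\zeta_t-\theta)} .
\end{equation}
We compare these sums term by term, using that for $w\in\R$ and $|c|\le1$
\begin{equation}\label{onedim}
\left|\frac{\Psi(x+(w\vee c))}{\Psi(x+c)}-\Psi(w)\right|\le\frac{\Psi(|w|)}{\Psi(1)}\le13\bigl(\Psi(w-1)-\Psi(w)\bigr).
\end{equation}
To check the first inequality, note that its left side equals $\Psi(|w|)$ if $w\le-1$ and is at most $1$ if $|w|\le1$. If $w\ge1$, both of its terms lie in $[0,\Psi(w)/\Psi(1)]$, by log-concavity. For the second inequality, the normal mass of a unit interval decreases as its midpoint moves away from $0$. Together with log-concavity this gives
$$
\Psi(w-1)-\Psi(w)\ge\Psi(|w|)-\Psi(|w|+1)\ge\Psi(|w|)/2,
$$
and $2/\Psi(1)<13$.

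Now take $w=\zeta_t-x$ and $c=g(t)$ in \eqref{onedim}, multiply by $e^{-xg(t)}\le e^\delta e^{-(x+1)g(t)}$, take expectations and sum over $t$. By \eqref{sums},
$$
|Q-L(x)|\le D,\qquad\text{where}\quad Q=\sum_t\frac{e^{-xg(t)}}{\Psi(x+g(t))}\,\E{\Psi\bigl(\zeta_t\vee(x+g(t))\bigr)} .
$$
Finally, the derivative of $y\mapsto\ln\Psi(y)+xy$ is at most $2$ in absolute value on $[x-1,x+1]$. Hence $e^{xg(t)}\Psi(x+g(t))/\Psi(x)\in[e^{-2\delta},e^{2\delta}]$, and so $e^{-2\delta}Q\le\pk{S>x}/\Psi(x)\le e^{2\delta}Q$. \QED

For a centered Gaussian process $Z$ and a function $h$ on a set $E$, write
$$
\gamma_Z(s,t)=\tfrac12\Var(Z(s)-Z(t)),\qquad\widehat Z(t)=Z(t)-\tfrac12\Var Z(t),\qquad
\W(Z,h,E)=\E{\sup_{t\in E}e^{\widehat Z(t)-h(t)}} .
$$
We call $\gamma_Z$ the variogram of $Z$. All index sets below are subsets of $\R$ or $\R^2$, and all trajectories and functions $h$ are continuous. Note that $\W$ is subadditive in $E$.

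\begin{lem}\label{lem:comp}
Let $Z,Z',Z''$ be centered Gaussian processes on $E$.

i) If $\gamma_Z\le\gamma_{Z'}+\gamma_{Z''}$, then $\W(Z,h,E)\le\W(Z',h,E)\,\W(Z'',0,E)$.

ii) If $A,B\subset E$ and $\gamma_Z\ge c$ on $A\times B$, then
$$
\E{\sup_{s\in A,\,t\in B}e^{(\widehat Z(s)+\widehat Z(t))/2}}\le e^{-c/4}\,\W(Z,0,A)\,\W(Z,0,B).
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:comp}}: i) We may assume that $E$ is finite and that $Z,Z',Z''$ are independent. Then $\gamma_{Z'+Z''}=\gamma_{Z'}+\gamma_{Z''}$ and $\W(Z'+Z'',h,E)\le\W(Z',h,E)\W(Z'',0,E)$, so it suffices to treat $Z''=0$.

For $n\ge1$ let $F(y)=(\sum_{i\in E}e^{ny_i})^{1/n}$. We have $\partial_{ij}F\le0$ for $i\ne j$. Also $\sum_j\partial_jF=F$, whence $\sum_j\partial_{ij}F=\partial_iF$. Let $(c_{ij})$ be the covariance matrix of $Z'$ minus that of $Z$, and let $V_v=\widehat{Z}_v-h$ with $Z_v=\sqrt{1-v}\,Z+\sqrt v\,Z'$. Gaussian integration by parts gives, for $v\in(0,1)$,
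\begin{align*}
\frac{d}{dv}\E{F(V_v)}&=\frac12\sum_{i,j}c_{ij}\E{\partial_{ij}F(V_v)}-\frac12\sum_ic_{ii}\E{\partial_iF(V_v)}\\
&=-\frac12\sum_{i\ne j}\bigl(\gamma_{Z'}(i,j)-\gamma_Z(i,j)\bigr)\E{\partial_{ij}F(V_v)}\ge0 .
\end{align*}
Thus $\E{F(V_0)}\le\E{F(V_1)}$, and the claim follows as $n\to\infty$.

ii) The field $U(s,t)=(Z(s)+Z(t))/2$ on $A\times B$ satisfies
$$
\tfrac12\bigl(\widehat Z(s)+\widehat Z(t)\bigr)=\widehat U(s,t)-\tfrac14\gamma_Z(s,t),\qquad
\gamma_U\bigl((s,t),(s',t')\bigr)\le\gamma_Z(s,s')+\gamma_Z(t,t').
$$
Apply i) to $U$, with $Z'(s,t)=Z(s)$ and $Z''(s,t)=Z(t)$. \QED

By i), $\W$ depends on $Z$ only through $\gamma_Z$. For $\beta\in(0,2]$ the variogram of $\sqrt{2c}B_\beta$ is $c|s-t|^\beta$, so translating and rescaling time gives $\W(\sqrt{2c}B_\beta,0,[y,y+m])=\HH_\beta[0,c^{1/\beta}m]$. Consequently, if $E\subset\R$ has diameter at most $m$ and $\gamma_Z(s,t)\le c|s-t|^\beta$ on $E$, then
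\begin{equation}\label{poly}
\W(Z,0,E)\le\HH_\beta[0,c^{1/\beta}m]\le(1+c^{1/\beta}m)\,\HH_\beta[0,1],
\end{equation}
where the last step is subadditivity. Also, $\HH_\beta[0,m]\to1$ as $m\to0$, by dominated convergence.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:short}}: Throughout, $u$ is large. For $t\in\Delta(u)$ put
$$
Y_u(t)=\frac{X_u(t_u+t)}{\sigma_u(t_u+t)},\qquad g_u(t)=M_u\Bigl(\frac1{\sigma_u(t_u+t)}-1\Bigr).
$$
The event in \eqref{short} is $\{\sup_{\Delta(u)}(Y_u-g_u)>M_u\}$. By \eqref{interval} the length of $\Delta(u)$ tends to $0$, and by {\bf A3} the correlation of $Y_u$ is less than $1$ off the diagonal. By \eqref{interval} and \eqref{growth} we have $\sup_{t\in\Delta(u)}f(u^\lambda t)=o(u)$, so {\bf A2} gives $\sup|g_u|\to0$. Let $L_u$ be the function $L$ of Lemma \ref{lem:tail} for $Y_u$ and $g_u$. By that lemma, \eqref{short} follows once we show that
\begin{equation}\label{goal}
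\kappa_uL_u(\theta_u)\to C\qquad\text{for every }\theta_u\sim u,
\end{equation}
since we can then take $\theta_u=M_u$ and $\theta_u=M_u+1$.

We measure time in units of $\ell_u=\kappa_uu^{-\lambda}$. Set $a=\eta$ if $\eta<\infty$ and $a=1$ if $\eta=\infty$. In both cases $\ell_u\to0$ and $u^2\rho^2(\ell_u)\to a$. If $\eta=\infty$, then $\kappa_u\to0$, because $\kappa_u^{-2/\lambda}\sim\rho^2(\ell_u)/\ell_u^{2/\lambda}$. Now
$$
L_u(\theta_u)=\W(Z_u,h_u,E_u),\qquad Z_u(s)=\theta_uY_u(\ell_us),\quad h_u(s)=\theta_ug_u(\ell_us),\quad E_u=\Delta(u)/\ell_u .
$$
By {\bf A2} and {\bf A3}, uniformly on $E_u$,
\begin{equation}\label{data}
|h_u(s)-f(\kappa_us)|=o(1)\bigl(1+f(\kappa_us)\bigr),\qquad\gamma_{Z_u}(s,t)=(1+o(1))\,u^2\rho^2(\ell_u|s-t|).
\end{equation}

\noindent\underline{Step 1. Intervals of bounded length.} Fix $m>0$. We apply \eqref{potter} and its lower counterpart to $\rho^2(\ell_u|s-t|)/\rho^2(\ell_u)$. Since $v^{\alpha/2\pm\vn}\to v^{\alpha/2}$ uniformly on $(0,m]$ as $\vn\to0$, there are $\vn_u\to0$ such that
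$$
\bigl|\gamma_{Z_u}(s,t)-a|s-t|^\alpha\bigr|\le\vn_u|s-t|^{\alpha/2}\qquad\text{for }s,t\in E_u,\ |s-t|\le m .
$$
Use Lemma \ref{lem:comp} i) in both directions with $Z''=\sqrt{2\vn_u}B_{\alpha/2}$. The extra factor is at most $\HH_{\alpha/2}[0,\vn_u^{2/\alpha}m]$, which tends to $1$. Therefore
\begin{equation}\label{local}
\W(Z_u,h,K)=(1+o(1))\,\W(\sqrt{2a}B_\alpha,h,K),
\end{equation}
uniformly in $h$ and in intervals $K\subset E_u$ of length at most $m$. In particular, there is a constant $c_1$ such that $\W(Z_u,0,K)\le c_1$ whenever $K$ has length at most $1$.

\smallskip
\noindent\underline{Step 2. Truncation.} Let $R$ be large, and put
$$
E_u^R=\{s\in E_u:|\kappa_us|\le R\},\qquad[y_1,y_2]=[x_1,x_2]\cap[-R,R].
$$
If $x_1$ and $x_2$ are finite, then $E_u^R=E_u$. Otherwise, \eqref{growth} and \eqref{data} give $h_u(s)\ge|\kappa_us|^{\epsilon_1}$ on $E_u\setminus E_u^R$. Covering this set by unit intervals and using $\kappa_u\le1$, we get
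$$
0\le\kappa_u\bigl(\W(Z_u,h_u,E_u)-\W(Z_u,h_u,E_u^R)\bigr)\le2c_1\kappa_u\sum_{j\ge0}e^{-(R+j\kappa_u)^{\epsilon_1}}\le2c_1\int_{R-1}^\infty e^{-v^{\epsilon_1}}dv ,
$$
which tends to $0$ as $R\to\infty$. The same covering, with \eqref{poly}, shows that $\PP^f_{\alpha,b}[x_1,x_2]$ is finite for every $b>0$; it is clearly positive.

Let $C_R$ be the constant \eqref{C} for the interval $[y_1,y_2]$. Since $C_R\uparrow C$ as $R\to\infty$, it remains to prove that
\begin{equation}\label{goalR}
\kappa_u\W(Z_u,h_u,E_u^R)\to C_R .
\end{equation}
Observe that the endpoints of $\kappa_uE_u^R$ tend to $y_1$ and $y_2$, and that $h_u(s)-f(\kappa_us)\to0$ uniformly on $E_u^R$.

\smallskip
\noindent\underline{Step 3. The case $\eta<\infty$.} Here $\kappa_u=1$. By \eqref{local} with $m=2R$, continuity of trajectories and dominated convergence,
$$
\W(Z_u,h_u,E_u^R)\sim\W(\sqrt{2\eta}B_\alpha,f,E_u^R)\to\PP^f_{\alpha,\eta}[y_1,y_2].
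$$
For $\eta=0$ this limit equals $\sup_{t\in[y_1,y_2]}e^{-f(t)}$. So \eqref{goalR} holds.

\smallskip
\noindent\underline{Step 4. The case $\eta=\infty$.} Fix $m\in\N$. Divide $E_u^R$ into cells $I_i=[i,i+1]\cap E_u^R$ and blocks $J_k=[km,(k+1)m]\cap E_u^R$, assigning cell $i$ to block $\lfloor i/m\rfloor$. The number of non-empty blocks is $N_u\sim(y_2-y_1)/(m\kappa_u)$. With $\xi(A)=\sup_Ae^{\widehat Z_u-h_u}$ and $\xi(\emptyset)=0$, we have
\begin{equation}\label{bonf}
0\le\sum_k\xi(J_k)-\xi(E_u^R)\le\sum_{\lfloor i/m\rfloor<\lfloor j/m\rfloor}\sqrt{\xi(I_i)\xi(I_j)} .
\end{equation}
Indeed, choose a cell $I_j$ in which the overall supremum is attained. Its block contributes $\xi(E_u^R)$, and every other block $J_k$ has a cell $I_i$ with $\xi(J_k)=\xi(I_i)\le\sqrt{\xi(I_i)\xi(I_j)}$.

For each $l\ge1$, the right side of \eqref{bonf} has at most $lN_u$ non-zero terms with $j-i=l$, because $I_i$ must be one of the last $l$ cells of its block. By \eqref{potter} and \eqref{data}, $\gamma_{Z_u}(s,t)\ge|s-t|^{\alpha/2}/4$ whenever $|s-t|\ge1$. Since also $h_u\ge-1$, Lemma \ref{lem:comp} ii) bounds the expectation of the right side of \eqref{bonf} by
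\begin{equation}\label{pairs}
c_2N_u,\qquad c_2=e\,c_1^2\sum_{l\ge1}l\,e^{-(l-1)^{\alpha/2}/16}<\infty ,
\end{equation}
where $c_2$ does not depend on $m$.

By \eqref{local} and the uniform continuity of $f$ on $[-R,R]$,
$$
\E{\xi(J_k)}=(1+o(1))\,e^{-f(km\kappa_u)}\,\HH_\alpha[0,m]
$$
uniformly over the blocks of length $m$. There are at most two other non-empty blocks, and their contribution is bounded. Thus $\kappa_u\sum_k\E{\xi(J_k)}$ is, up to $o(1)$, a Riemann sum with mesh $m\kappa_u\to0$. Taking expectations in \eqref{bonf}, we arrive at
$$
\limsup_{u\to\infty}\left|\kappa_u\W(Z_u,h_u,E_u^R)-\frac{\HH_\alpha[0,m]}{m}\int_{y_1}^{y_2}e^{-f(t)}dt\right|\le\frac{c_2(y_2-y_1)}{m} .
$$
Letting $m\to\infty$ gives \eqref{goalR}, which completes the proof. \QED

\noindent{\bf Proof of Theorem \ref{thm:long}}: Theorem \ref{thm:short} applies on $t_u+\Delta(u)$. As $0\in\Delta(u)$, the probability in \eqref{short} is at least $\Psi(M_u)$, and $\sup_{[x_1,x_2]}e^{-f}=1$. It is therefore enough to show that, with $D_u=[0,T]\setminus(t_u+\Delta(u))$,
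$$
\pk{\sup_{t\in D_u}X_u(t)>M_u}=o(\Psi(M_u)).
$$
After enlarging $G$ we may assume that $\varsigma\le2$. Put $b=M_u(1+p(\ln u)^q/u^2)$, and let $K\subset D_u$ be a finite set on which $\sigma_u>0$. By {\bf A4}, Markov's inequality, {\bf A5} and \eqref{poly},
\begin{align*}
\pk{\max_{t\in K}X_u(t)>M_u}&\le\pk{\max_{t\in K}\overline X_u(t)>b}\le e^{-b^2/2}\,\W(b\overline X_u,0,K)\\
&\le e^{-b^2/2}\bigl(1+(Gb^2)^{1/\varsigma}T\bigr)\HH_\varsigma[0,1].
\end{align*}
This bound does not depend on $K$. The trajectories are continuous, and $X_u(t)=0$ a.s.\ when $\sigma_u(t)=0$, so the bound holds for $D_u$ as well. For large $u$ we have $b^2\ge M_u^2+p(\ln u)^q$. Hence the bound is
$$
O\bigl(u^{1+2/\varsigma}e^{-p(\ln u)^q/2}\bigr)\Psi(M_u),
$$
which is $o(\Psi(M_u))$ because $q>1$. \QED

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{prop:const}}: i) By Lemma \ref{lem:comp} i), the function $m\mapsto\HH_\alpha[0,m]$ is subadditive. By Fekete's lemma, $\HH_\alpha$ exists and equals $\inf_m\HH_\alpha[0,m]/m$. The estimates \eqref{bonf} and \eqref{pairs} apply equally to $\sqrt2B_\alpha$ on $[0,nm]$ with $h=0$. They give
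$$
n\HH_\alpha[0,m]-\HH_\alpha[0,nm]\le c_\alpha n
$$
with $c_\alpha$ independent of $n$ and $m$. Dividing by $n$ and letting $n\to\infty$ proves the upper bound.

Positivity follows from this bound if $\HH_\alpha[0,m]\to\infty$. To see that it does, take $k$ points of $[0,m]$ at mutual distances at least $m/k$, and treat each as a block consisting of one cell. Then \eqref{bonf} and Lemma \ref{lem:comp} ii) give $\HH_\alpha[0,m]\ge k-k^2e^{-(m/k)^\alpha/4}$. The right side tends to $k$ as $m\to\infty$, and $k$ is arbitrary.

ii) The processes $B_\alpha(y+\cdot)$ and $B_\alpha$ have the same variogram, so Lemma \ref{lem:comp} i) applies in both directions. \QED

\end{document}
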